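\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\boF{\mathcal{F}}
\def\boK{\mathcal{K}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\title{The Order of Growth of Vassiliev Invariants along Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We show that a Vassiliev link invariant of degree $n$, evaluated on orbit arcs of duration $T$ and divided by $T^{2n}$, converges to an explicit polynomial in asymptotic linking numbers, for every Lipschitz vector field and every invariant measure. The Lipschitz condition cannot be relaxed. We then prove that the error term $o(T^{2n})$ is optimal for every single invariant, even among smooth, non-singular, ergodic, volume-preserving vector fields of prescribed helicity. As a consequence, no Vassiliev invariant of knots or links defines an asymptotic invariant of lower order on this class of vector fields.
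\end{abstract}

\maketitle

\section{Introduction}

Arnold interpreted the helicity of a vector field as the mean rate at which long arcs of orbits link, and proposed to derive higher helicities from other link invariants in the same way (\cite{A}, \cite{AK}). Vassiliev invariants are the obvious candidates. Let $K(p,T)$ be the knot obtained by following the orbit of $p$ for a time $T$ and closing up. Baader and March\'e~\cite{BM} considered smooth vector fields with isolated singularities, with an ergodic measure that does not charge periodic orbits. Their theorem states that every Vassiliev knot invariant $v$ of degree $n$ satisfies
\begin{equation}\label{bm}
v(K(p,T))=\alpha_v \sigma^n T^{2n}+o(T^{2n})
\end{equation}
for almost all $p$. Here $\sigma$ is half the helicity, which is the asymptotic signature of Gambaudo and Ghys~\cite{GG}. Melikhov~\cite{Me1} observed that the argument extends to links and made $\alpha_v$ explicit. Komendarczyk and Voli\'c~\cite{KV} proved that the mean value of $T^{-2n}v(K(p,T))$ converges for non-singular volume-preserving vector fields, and Coles~\cite{Co} treated averages over the periodic orbits of Axiom~A flows.

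The leading term of~(\ref{bm}) often vanishes, either because $\sigma=0$ or because $\alpha_v=0$. Komendarczyk and Voli\'c asked whether one then obtains asymptotic invariants by dividing by a lower power of $T$. The uniqueness theorem for helicity in~\cite{EPT} does not decide this, as it concerns regular integral invariants only. In this paper we first remove the hypotheses from~(\ref{bm}). We then show that its error term cannot be improved for any $v$, so that the lower order limits do not exist in general.

Let $X$ be a Lipschitz vector field on $\R^3$ whose flow $\phi_t$ maps a compact set $G$ into itself, for $t \geq 0$. For two invariant probability measures on $G$ we set
$$H(\mu,\mu')=\iint L(x,y)\, d\mu(x)\, d\mu'(y), \qquad L(x,y)=\frac{\det(X(x),X(y),x-y)}{4\pi |x-y|^3},$$
with $L(x,x)=0$. The integral always converges, and $H(\mu,\mu)$ is the helicity. A point is \emph{generic} for $\mu$ if the time averages of all continuous functions along its forward orbit converge to their $\mu$-averages. Zeros of $X$ count as periodic points.

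Let $p=(p_1,\ldots,p_m)$ be points of $G$ on distinct non-periodic orbits. We close each arc $\phi_{[0,T]}(p_j)$ by a path with one or two straight edges, so as to obtain a link $K(p,T)$. Let $\chi$ be the least number such that, for at least half of all directions of projection, at most $\chi$ crossings involve a closing edge. In the spirit of Arnold's short paths (see also~\cite{V}), we call the closings \emph{short} if $\chi=O(T^{3/2})$, uniformly in $p$. Short closings always exist, and for almost all $p$ the straight segments satisfy this bound outside a set of times of density zero (Lemma~\ref{closing}).

Let $v$ be a real-valued Vassiliev invariant of degree $n \geq 1$ for ordered oriented links with $m$ components. We denote by $W(D)$ its weight on a diagram $D$ of $n$ chords on $m$ intervals, and by $d_j$ the number of chord ends on the $j$-th interval. For a symmetric matrix $(H_{ij})$ we define
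$$P_v(H_{ij})=\sum_D \frac{W(D)}{d_1! \cdots d_m!} \prod_{\text{chords of } D} H_{ij},$$
where a chord joining the intervals $i$ and $j$ contributes the factor $H_{ij}$. If all entries equal $2\sigma$, we write this value as $\alpha_v \sigma^n$.

\begin{theorem} \label{main} Let $X$ be a Lipschitz vector field. Suppose that each $p_j$ is generic for a measure $\mu_j$ which gives mass zero to every single orbit. Then, for short closings,
$$\lim_{T \rightarrow \infty} \frac{1}{T^{2n}} v(K(p,T))=P_v\bigl(H(\mu_i,\mu_j)\bigr).$$
For an arbitrary invariant probability measure, the hypothesis holds at almost all non-periodic points $p_j$, with $\mu_j$ the ergodic component of $p_j$.
\end{theorem}

There is no condition on the singularities, and the statement fails for every modulus of continuity $\varpi$ with $\varpi(r)/r \rightarrow \infty$ as $r \rightarrow 0$ (Proposition~\ref{modulus}).

For our main result, $G \subset \R^3$ is a solid torus of volume one. We call a vector field on $G$ \emph{admissible} if it is smooth, nowhere zero, tangent to the boundary, volume-preserving and ergodic for the volume.

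\begin{theorem} \label{slow} Let $v$ have degree exactly $n \geq 1$, let $\sigma \in \R$, and let $\epsilon(T)>0$ be any function tending to zero. There exists an admissible vector field of helicity $2\sigma$ such that, for short closings, the quotient
$$\frac{v(K(p,T))-\alpha_v \sigma^n T^{2n}}{\epsilon(T)\, T^{2n}}$$
is unbounded as $T \rightarrow \infty$, both for almost every $p \in G^m$ and in measure. In the case of knots, its integral over $p$ is unbounded as well.
\end{theorem}

\begin{theorem} \label{nohigher} Let $v$ have degree exactly $n \geq 1$. There exists an admissible vector field such that, for short closings and all $d<2n$, the function $T^{-d}v(K(p,T))$ is unbounded almost everywhere and in measure. If $v$ does not depend on the order of the components, there is also one for which $T^{-d}\int_{G^m} v(K(p,T))\,dp$ is unbounded for all $d<2n$.
\end{theorem}

Thus, if $T^{-d}v(K(p,T))$ converges for all admissible vector fields, then $d \geq 2n$ and the limit is a multiple of a power of the helicity. An interesting case is the invariant of three-component links studied by Akhmetiev and Melikhov (\cite{Me1}, \cite{Me2}). It is homogeneous of degree $12$ under cabling, which suggests the normalization $T^{12}$. Its Vassiliev degree is $7$, however, so that on general orbits no exponent below $14$ works.

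In Section~2 we approximate Vassiliev invariants by products of Gauss integrals, with an error controlled by total curvature. Theorem~\ref{main} follows in Section~3. Section~4 adapts the twisted plugs of G.~Kuperberg~\cite{Ku}, and Section~5 uses them to prove Theorems~\ref{slow} and~\ref{nohigher}. The appendix contains two counterexamples which delimit Theorem~\ref{main}.

\begin{remark} In~\cite{BM} the arcs are closed by straight segments. Proposition~\ref{segment} shows that exceptional times then really occur, even for smooth vector fields, so~(\ref{bm}) has to be read with a proviso such as ours. The assertions `almost everywhere' and `in measure' of Theorems~\ref{slow} and~\ref{nohigher} also hold for straight segments. The assertions on integrals are proved for short closings only, chosen measurably. We do not exclude lower order terms for special classes of flows.
\end{remark}

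\section{Gauss Measures}

This section does not involve any flow. We consider $m$ disjoint embedded arcs with nowhere vanishing Lipschitz derivative. We close each of them by at most two segments to a link $K$, and define $\chi$ as above. The letter $C$ stands for constants that depend on $v$ only.

Placing the open parameter intervals one after the other, we get an ordered set $\Sigma$ and a map $\gamma:\Sigma \rightarrow \R^3$. The points of $\Delta=\{(s,t) \in \Sigma^2 \mid s<t\}$ are chords. The weights of $v$ define a bounded symmetric function $W$ on $\Delta^n$, which we set to zero where two ends coincide. For finite signed measures on $\Delta$ we write
$$\langle \nu_1,\ldots,\nu_n \rangle=\int_{\Delta^n} W \, d\nu_1 \cdots d\nu_n, \qquad \Phi(\nu)=\frac{1}{n!}\langle \nu,\ldots,\nu \rangle.$$
We use two norms: the total variation $\|\nu\|$, and $\|\nu\|_\square=\sup |\nu(I \times J)|$, where $I<J$ run over pairs of disjoint open subintervals of $\Sigma$. The \emph{Gauss measure} of the arcs is
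$$\omega=\frac{\det(\dot\gamma(s),\dot\gamma(t),\gamma(s)-\gamma(t))}{4\pi|\gamma(s)-\gamma(t)|^3}\, ds\, dt.$$

\begin{proposition} \label{gauss} Let $\kappa$ be the total curvature of the arcs and suppose that $\|\omega\|$ is finite. Then
$$|v(K)-\Phi(\omega)| \leq C(1+\kappa+\chi)(1+\kappa+\chi+\|\omega\|)^{n-1}.$$
\end{proposition}

The proof rests on two lemmas.

\begin{lemma} \label{rectangle} We have $|\langle \nu_1,\ldots,\nu_n \rangle| \leq C \|\nu_1\|_\square \|\nu_2\| \cdots \|\nu_n\|$.
\end{lemma}

\begin{proof} Fix all chords but the first one. Their ends cut $\Sigma$ into at most $m+2n-2$ open intervals. As a function of the first chord, $W$ is constant on each product $I \times J$ of two distinct such intervals. It vanishes if both ends lie in the same interval, by the one-term relation.
\end{proof}

We now use descending diagrams, as in~\cite{GPV}. Consider a diagram of a singular link with ordered, based components. A crossing is \emph{ascending} if its lower strand is met first, and the diagram is \emph{descending} if it has no such crossing. Applying the Vassiliev skein relation at every ascending crossing, we obtain
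\begin{equation}\label{expansion}
v(K)=\sum_S \sgn(S)\, v(K_S).
\end{equation}
Here $S$ runs over the sets of ascending crossings and $\sgn(S)$ is the product of their signs. The descending diagram $K_S$ is obtained by turning the crossings of $S$ into double points and switching the other ascending crossings.

We say that a diagram has \emph{size} $(c,b)$ if it has at most $c$ crossings and can be cut into at most $b$ pieces on each of which a fixed linear coordinate is strictly monotone. The next lemma is a variant of Bar-Natan's polynomial bound~\cite{BN} in which the number of crossings does not appear.

\begin{lemma} \label{descending} If a singular link $K'$ with $k \leq n$ double points has a descending diagram of size $(c,b)$, then $|v(K')| \leq C b^{n-k}$.
\end{lemma}

\begin{proof} We first show that $K'$ has a diagram of size $(Cb,C)$. Place the given diagram in the $(x,y)$-plane, $x$ being the distinguished coordinate. Lift it to space by a height function which decreases strictly as we run through the components in order. Close each component by a vertical segment over its base point. At each double point, lower a tiny piece of the upper strand until it meets the lower strand, and join it to the rest by two vertical segments. The result represents $K'$.

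Now project along the $y$-axis. The lifted arcs are graphs over disjoint intervals of height, so they do not cross. Each of the $m+2k$ vertical segments crosses them at most $b$ times. The tiny pieces, and a perturbation into general position, add a bounded number of crossings. The height has a bounded number of local extrema. This proves the claim.

Apply~(\ref{expansion}) to the new diagram. Only the sets $S$ with at most $n-k$ elements contribute, and there are at most $Cb^{n-k}$ of them. Each term has a descending diagram of size $(Cb,C)$. By the claim, it also has a diagram with a bounded number of crossings. There are finitely many such singular links, so the terms are bounded.
\end{proof}

For a direction $e$, let $b(e)$ be the least number of pieces into which the arcs must be cut for $e \cdot \gamma$ to be strictly monotone on each. A plane orthogonal to $e$ meets the arcs at most $b(e)$ times. Crofton's formula for the tangent indicatrix, as in Milnor's paper~\cite{Mi}, gives
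\begin{equation}\label{milnor}
\frac{1}{4\pi}\int_{S^2} b(e)\, de \leq m+\frac{\kappa}{\pi}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{gauss}]
For almost all $e$, the projection of $K$ along $e$ has only transverse double points, away from the corners. Indeed, the area formula excludes tangencies, and triple points with pairwise transverse branches occur for a countable union of $C^1$ curves of directions.

Let $\bar b(e)$ be the mean of $b$ over the great circle orthogonal to $e$. Its mean over $S^2$ is bounded by~(\ref{milnor}), and the mean number of crossings among the arcs is $2\|\omega\|$. By Markov's inequality, each of these two quantities exceeds five times its mean for at most one fifth of all directions. We may therefore fix a generic $e$ with $\bar b(e) \leq C(1+\kappa)$, with at most $10\|\omega\|$ crossings among the arcs, and with at most $\chi$ other crossings. For a suitable coordinate orthogonal to $e$, the diagram has size $(c,b)$, where $c=10\|\omega\|+\chi$ and $b \leq C(1+\kappa)$.

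Let $\nu$ be the measure on $\Delta$ with an atom of mass $\pm 1$, according to the sign, at each ascending crossing among the arcs. In~(\ref{expansion}), the sets of $n$ such crossings contribute $\Phi(\nu)$. The other sets with $n$ elements contribute at most $C\chi c^{n-1}$. By Lemma~\ref{descending}, the sets with $k<n$ elements contribute at most $Cc^kb^{n-k}$. In view of Lemma~\ref{rectangle}, it remains to show that
$$\|\nu-\omega\|_\square \leq 4 \bar b(e).$$

By exhaustion, it is enough to consider compact intervals $I<J$ whose endpoints do not lie at crossings. Let $\deg(e')$ be the degree at $e' \in S^2$ of the map
$$I \times J \rightarrow S^2, \qquad (s,t) \mapsto \frac{\gamma(t)-\gamma(s)}{|\gamma(t)-\gamma(s)|}.$$
With the usual orientations, $\deg(e)=\nu(I \times J)$, while the mean of $\deg$ is $\omega(I \times J)$. The difference $|\deg(e')-\deg(e)|$ is at most the number of boundary points of $I \times J$ which are mapped to the great circle through $e$ and $e'$. On each side of the rectangle, one of the points $\gamma(s)$, $\gamma(t)$ is fixed and the other one has to lie in a given plane orthogonal to $e \times e'$. Hence the difference is at most $4b(e \times e')$. Averaging over $e'$ concludes the proof.
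\end{proof}

\section{Lipschitz Flows and Proof of Theorem~\ref{main}}

Let $\Lambda$ be a Lipschitz constant for $X$ and set $\tau=1+\Lambda T$. An orbit satisfies $|\ddot\gamma| \leq \Lambda |\dot\gamma|$ almost everywhere, so an arc of duration $T$ has total curvature at most $\Lambda T$. This holds however close the arc comes to a singularity.

\begin{lemma} \label{kernel} For all $x,y \in G$ and $T>0$,
$$\int_0^T |L(x,\phi_t(y))|\, dt \leq \frac{\Lambda}{4\pi}(\pi+\Lambda T).$$
\end{lemma}

\begin{proof} Let $\gamma(t)=\phi_t(y)$. Subtracting the second column of the determinant from the first one, we find
$$4\pi|L(x,\gamma)| \leq \Lambda \frac{|\dot\gamma \times (\gamma-x)|}{|\gamma-x|^2}.$$
The integral of the fraction is the length of the radial projection of $\gamma$ from $x$. By Crofton's formula, this is $\pi$ times the mean number of intersections of $\gamma$ with a plane through $x$, not counting $x$ itself. We conclude by~(\ref{milnor}).
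\end{proof}

Integrating over $x$ and $y$, we see that $L$ is integrable for any pair of invariant probability measures. For differentiable vector fields, this goes back to Contreras and Iturriaga~\cite{CI}. Let $\omega_{p,T}$ be the Gauss measure of the arcs $\gamma_j(t)=\phi_t(p_j)$, $0 \leq t \leq T$. Lemma~\ref{kernel} gives $\|\omega_{p,T}\| \leq C\tau^2$, and Proposition~\ref{gauss} becomes
\begin{equation}\label{uniform}
|v(K(p,T))-\Phi(\omega_{p,T})| \leq C(\tau+\chi)(\tau^2+\chi)^{n-1}.
\end{equation}
For short closings, the right side is $O(T^{2n-1/2})$.

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the averaged kernel
$$\bar L(x,y)=\int_0^1 \! \int_0^1 L(\phi_s(x),\phi_t(y))\, ds\, dt.$$
It is bounded, by Lemma~\ref{kernel}, and continuous at all pairs of points on distinct orbits. By Fubini's theorem, these pairs have full measure for $\mu_i \times \mu_j$. By invariance, the integral of $\bar L$ is $H(\mu_i,\mu_j)$.

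Let $I,J \subset [0,1]$ be intervals. As $p_i$ is generic, the time averages along $\gamma_i(TI)$ converge weakly to $\mu_i$, and likewise for $\gamma_j(TJ)$. Replacing $L$ by $\bar L$ changes the integral over $TI \times TJ$ by $O(T)$, by Lemma~\ref{kernel} and the symmetry of $L$. Therefore
$$\lim_{T \rightarrow \infty} \frac{1}{T^2} \int_{TI}\int_{TJ} L(\gamma_i(s),\gamma_j(t))\, dt\, ds=H(\mu_i,\mu_j)\,|I|\,|J|.$$
By Lemma~\ref{kernel} again, the expression under the limit is Lipschitz in the endpoints of $I$ and $J$, uniformly for $T \geq 1$. So the convergence is uniform in $I$ and $J$.

In other words, after rescaling the time intervals to length one, the measures $T^{-2}\omega_{p,T}$ converge in the norm $\|\cdot\|_\square$ to the measure $\omega_\infty$ with constant densities $H(\mu_i,\mu_j)$. Their total variations are bounded. Lemma~\ref{rectangle} and~(\ref{uniform}) show that $T^{-2n}v(K(p,T))$ tends to $\Phi(\omega_\infty)$. The configurations of ends which form a given diagram $D$ have volume $1/(d_1! \cdots d_m!)$, whence $\Phi(\omega_\infty)=P_v(H(\mu_i,\mu_j))$.

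Finally, for any invariant measure, almost every point is generic for its ergodic component and lies in the support of that component. An ergodic probability measure which charges an orbit is carried by it, and that orbit is periodic. This proves the last assertion.
\end{proof}

\begin{examples} \quad
\begin{enumerate}
\item For the Casson invariant $v_2$, only the diagram with two intersecting chords contributes, and the limit is $H(\mu,\mu)^2/24$.
\item The theorem applies to every point in the basin of a physical measure that charges no orbit, whether or not the point lies on the attractor.
\end{enumerate}
\end{examples}

We still have to justify our statements about closings. If the straight segments do not yield an embedded link, we understand them to be bent by a sufficiently small amount.

\begin{lemma} \label{closing} For all $p$ and $T$, there are closings with $\chi \leq C\tau$. For any invariant measure and almost all non-periodic $p_1,\ldots,p_m$, the straight segments satisfy $\chi \leq CT^{3/2}$ outside a set of times of density zero.
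\end{lemma}

\begin{proof} In the projection along $e$, the crossings of an edge with the arcs come from intersections of the arcs with the plane through that edge parallel to $e$.

Choose the middle vertex of each closing at random in a ball containing $G$. Almost surely, we get a link. The direction of each edge has density at most $8$ with respect to the uniform measure. Hence, for random $e$, so has the normal of the above plane. By~(\ref{milnor}), the expected number of crossings on the closing edges is at most $C\tau$. Markov's inequality gives the first assertion.

For the second one, let $\mu_1$ be the ergodic component of $p_1$. It charges neither an orbit nor the zero set of $X$. Only countably many non-constant orbits spend a positive time on a given line, so $\mu_1$ charges no line. By Fubini's theorem, we may thus suppose that
\begin{equation}\label{radial}
X(y) \times (y-p_1) \neq 0 \quad \text{for $\mu_1$-almost all } y.
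\end{equation}
Let $T_0$ be large. Let $B \subset S^2$ consist of the normals of those planes through $p_1$ which meet the arcs $\gamma_j([0,T_0])$ non-transversally or more than $T_0^{3/2}$ times. By the area formula and~(\ref{milnor}), $B$ has area $O(T_0^{-1/2})$.

Consider the cylinder of pairs $(T,u)$, where $T_0/2 \leq T \leq T_0$ and $u$ is a unit vector orthogonal to $\gamma_1(T)-p_1$. The map $(T,u) \mapsto u$ has Jacobian $|u \cdot \dot\gamma_1(T)|/|\gamma_1(T)-p_1|$. Fix $\eta>0$. On the set where $|u \cdot \dot\gamma_1(T)| \geq \eta$, this map has multiplicity $O(T_0)$, since $\dot\gamma_1$ is Lipschitz. So the pairs in this set with $u \in B$ have measure $O(T_0^{1/2})$. By~(\ref{radial}) and genericity, the upper limit of the proportion of pairs outside this set tends to zero with $\eta$. Hence the proportion of pairs with $u \in B$ tends to zero.

The same holds for each $p_j$. For fixed $T$ and random $e$, the normal of the plane through the segment is uniformly distributed on its circle. Thus, for all $T$ outside a vanishing proportion of $[T_0/2,T_0]$, and for three quarters of all $e$, the $m$ planes meet the arcs transversally and at most $T_0^{3/2}$ times. By transversality, the bound survives a small bending for at least half of all $e$.
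\end{proof}

\section{Plugs}

In order to slow down the convergence, we shall make some orbits wind many times around prescribed curves, without changing the return map of the flow. The tool is Kuperberg's volume-preserving twisted plug~\cite{Ku}, which is built on Wilson's mirror-image construction. We need it with an arbitrary twist function, and we need its effect on helicity.

Consider $[-1,1] \times \R/\Z \times [-1,1]$ with coordinates $(r,\theta,z)$ and volume $dr\, d\theta\, dz$. We fix three smooth functions:
\begin{itemize}
\item[-] $\beta(z) \in [0,1]$, which is even, vanishes near $\pm 1$, and equals $1$ precisely for $\frac14 \leq |z| \leq \frac34$,
\item[-] $\xi(z) \geq 0$, which has support in $(\frac14,\frac34)$ and integral $1$,
\item[-] $w(r,z)$, which is odd in $z$, has support in the open square, and equals $1$ for $|r| \leq \frac34$, $\frac14 \leq z \leq \frac34$.
\end{itemize}
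A plug is determined by two further functions $g$ and $\ell$ on $[-1,1]$. The function $g$ is smooth and strictly increasing, and $g'$ has at most countably many zeros. For $|r| \geq \frac34$ we require $g(r)=r$ and $\ell(r)=0$. The \emph{twist} $\ell$ may be discontinuous and unbounded, but the product $\ell(g(r))g'(r)$ has to be smooth. In particular, $\ell$ may jump at the value of $g$ at any point where $g'$ is flat, i.e. vanishes to infinite order. We set
$$h=(1-\beta(z))\,r+\beta(z)\,g(r), \qquad Y=-h_z\, \partial_r+h_r\, \partial_z+\bigl(w+\xi\, \ell(g)\, g'\bigr)\partial_\theta.$$
This vector field is smooth, divergence-free, and equal to $\partial_z$ near the boundary. A thin annulus transverse to a volume-preserving flow has a flow box with coordinates $(r,\theta,z)$ in which the volume and the vector field are constant multiples of $dr\,d\theta\,dz$ and $\partial_z$. We \emph{insert} the plug by replacing $\partial_z$ with $Y$.

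\begin{lemma} \label{plug} The vector field $Y$ has no zeros. Almost every point lies on an orbit which crosses the plug. For all but countably many $r$, the orbit entering at $(r,\theta,-1)$ leaves at $(r,\theta+\ell(r),1)$. If $\int \ell=0$, inserting the plug into a volume-preserving flow on $G$ changes the helicity by $\int r\,\ell(r)\,dr$, up to a non-zero factor which depends on the flow box only.
\end{lemma}

\begin{proof} The function $h_r=1-\beta+\beta g'$ vanishes only where $\beta=1$ and $g'=0$, and there $Y=\pm \partial_\theta$. The function $h$ is a first integral, and its level sets are graphs over $(\theta,z)$. Unless the level is one of the countably many critical values of $g$, we have $\dot z=h_r>0$ on it. Along such an orbit, $\int (w/h_r)\,dz$ vanishes by parity, and the remaining term adds $\ell(h)\int \xi=\ell(h)$ to $\theta$.

Let $M$ be the compactly supported primitive of $\ell$, and let $\tilde w=\int_{-1}^z w\,dz$, an even function of $z$. The flux form of $Y-\partial_z$ is the differential of the compactly supported form
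$$\lambda=(h-r)\,d\theta+\tilde w\, dr-M(g)\,\xi\, dz.$$
By the Biot--Savart formula~\cite{AK}, the helicity changes by $\int \lambda(Y+\partial_z)$. The terms $(h-r)w$ and $\tilde w h_z$ are odd in $z$. After an integration by parts, the others give
$$\int \bigl((g-r)\,\ell(g)\,g'-M(g)(g'+1)\bigr)dr=-2\int M(g)\,g'\,dr=2\int r\,\ell(r)\,dr. \qedhere$$
\end{proof}

Let $Q=[0,\frac12]^2 \subset \R^2/\Z^2$. We equip $\boF=Q \times [0,\frac12]$ with the standard volume and the vertical unit vector field, and identify $Q$ with its bottom face.

\begin{lemma} \label{base} Let $\varrho \in \R^2/\Z^2$ define an ergodic translation and let $\sigma \in \R$. There exists an admissible vector field of helicity $2\sigma$ which contains $\boF$ as a flow box. Almost every orbit meets $Q$, and the first return map to $Q$ agrees almost everywhere with that of the translation.
\end{lemma}

\begin{proof} The suspension of the translation is a flow on the $3$-torus of volume one, which contains $\boF$. All modifications take place in disjoint places outside this ball.

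The first step is taken from~\cite{Ku}. By the Lickorish--Wallace theorem, $S^3$ is obtained from the $3$-torus by integral surgery on a link. After an isotopy, each component is the core of an annulus transverse to the flow. By adding curls, we can give these annuli any framing. The surgery then amounts to cutting along them and regluing by Dehn twists $(r,\theta) \mapsto (r,\theta+\varphi(r))$, where $\varphi$ increases from $0$ to $1$ within $|r|<\frac34$. This respects the vector field and the volume. Right after each annulus, we insert a plug with $g(0)=0$ and $g'$ flat at $0$, with twist $-\varphi$ for $r<0$ and $1-\varphi$ for $r \geq 0$. By Lemma~\ref{plug}, we obtain a flow on $S^3$ with the original return map, almost everywhere.

Next, we insert a plug with the same $g$ and $\ell=0$ along a small unknotted annulus. Near the closed orbit $r=0$, $z=\frac12$, the vector field is $\partial_\theta+g'(r)\partial_z$. We pass to polar coordinates around this orbit and replace it by a boundary torus, using the square of the radius as a smooth coordinate. The volume extends to a volume form. As $g'$ is flat, the vector field extends smoothly, by $\partial_\theta$ on the boundary. The new manifold is a solid torus of volume one. By Moser's theorem for manifolds with boundary~\cite{Ban}, it can be identified with $G$, preserving volume and orientation.

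At last, we insert a plug with twist $N$ on $(0,s)$, $-N$ on $(-s,0)$ and $0$ elsewhere, where $N \in \Z$ and $0<s<\frac34$. It changes the helicity by a fixed multiple of $Ns^2$, which can be any real number. The flow is ergodic, since its return map is.
\end{proof}

\section{Slow Convergence and Proof of Theorems~\ref{slow} and~\ref{nohigher}}

We may suppose that $\epsilon$ is non-increasing and $\epsilon(T) \geq T^{-1/4}$. By~(\ref{uniform}), we may then replace $v(K(p,T))$ by $\Phi(\omega_{p,T})$.

We shall construct a family of vector fields with $2n$ switches at each of infinitely many time scales. The alternating sum of $\Phi$ over the positions of the switches of one scale isolates a single weight $W(D)$, and is large. So at least one of its terms is large.

\subsection{A Family of Vector Fields}

Among the diagrams with $W(D) \neq 0$, choose one whose ends occupy the least possible number $m'$ of intervals. Label its ends $1,\ldots,2n$. The labels on one interval, in their order, form a word which we call a \emph{block}.

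Choose a link $O_1,\ldots,O_{2n}$ inside $\boF$ such that, for $i \neq j$, $\lk(O_i,O_j)$ is $1$ if $\{i,j\}$ is a chord of $D$ and $0$ otherwise. After an isotopy, its projection to $Q$ is an immersion with the following properties. For each block there is a segment in $Q$ over which the curves of that block, and no others, run once each, in the same direction, stacked from bottom to top in the order of the block. Outside these $m'$ disjoint segments, there are finitely many multiple points. We thicken the curves to thin transverse annuli, using area-preserving tubular coordinates of their projections. We can arrange that the coordinates $r$ of the annuli of a block agree over its segment, and that no other annulus lies over the middle third of that segment.

Set $\eta_k=2^{-k^2-2}$ for $k \geq 1$. Choose positive integers $N_1<N_2<\cdots$ with $\epsilon(N_k) \leq \eta_k^{2n+1}$, and put
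$$f_k=\eta_k/N_k, \qquad t_k=2^{-k}/f_k.$$
Then $t_k \geq N_k$, and
\begin{equation}\label{scales}
T^{2n-1} \leq \epsilon(T)\,T^{2n} \leq \eta_k N_k^{2n} \quad \text{for } t_k \leq T \leq 1/f_k.
\end{equation}
Let $\psi$ be a smooth function on $[\frac12,1]$ which is flat at $\frac12,\frac23,\frac56,1$, positive elsewhere, and has integral $\frac13$ over each third of this interval. Define $g$ on $[0,\frac12]$ by $g(0)=0$ and
$$g'(r)=2^k f_k\, \psi(2^k r) \quad \text{for } 2^{-k-1} \leq r \leq 2^{-k},$$
and extend it to $[-1,1]$ as required in Section~4. The interval $E_k=g([2^{-k-1},2^{-k}])$ has length $f_k$ and lies in $[0,2f_k]$. Let $\ell_k$ take the values $N_k$, $-2N_k$, $N_k$ on the three open thirds of $E_k$, and $0$ elsewhere.

For every family $a=(a_{ik})$ of zeros and ones, $1 \leq i \leq 2n$, $k \geq 1$, we insert along $O_i$ the plug defined by $g$ and the twist $\sum_k a_{ik}\ell_k$ into the flow of Lemma~\ref{base}. Since $N_kf_k=\eta_k$ decreases faster than any exponential, the resulting vector fields $X_a$ are smooth, with a common Lipschitz constant. The twists are integers, and $\int \ell_k=\int r\,\ell_k=0$. By Lemma~\ref{plug}, every $X_a$ is admissible and has helicity $2\sigma$.

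It remains to choose $\varrho$. Let $\Gamma_k \subset Q$ be the projection of the parts $\{r \in E_k\}$ of the $2n$ annuli. It does not depend on $\varrho$, and its area $|\Gamma_k|$ is $O(f_k)$. For $j \geq 1$, the mean of $|\Gamma_k \cap (\Gamma_k+j\varrho)|$ over $\varrho$ is $|\Gamma_k|^2$. Hence the mean of
\begin{equation}\label{returns}
\frac{1}{f_k}\sum_{1 \leq j \leq 1/f_k} \frac{|\Gamma_k \cap (\Gamma_k+j\varrho)|}{\sqrt{jf_k}}
\end{equation}
is bounded in $k$. By Fatou's lemma, we can fix an ergodic $\varrho$ and an infinite set $\boK \subset \N$ on which~(\ref{returns}) is bounded. From now on, $k$ is a large element of $\boK$. The positive constants $c$, $C$ may depend on all the choices made so far, but all estimates are uniform in $k$, $a$, $p$ and $T$.

\subsection{Passages}

Let $V_{ik}$ be the layer $\{h \in E_k\}$ of the $i$-th plug. A \emph{passage} with label $i$ is a piece of orbit which crosses $V_{ik}$. We distinguish three kinds of orbit arcs of duration $T$.
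\begin{itemize}
\item[-] An arc is \emph{empty} if it meets no passage.
\item[-] A non-empty arc is \emph{regular} if the passages it meets have the same level $h$ and their labels form a subword of a block.
\item[-] A regular arc is \emph{complete} for a block if it contains an entire passage for each label of that block.
\end{itemize}
Probabilities refer to the volume of the set of starting points.

\begin{lemma} \label{passages} There are constants $A \geq 1$ and $0<\delta_0<1$ such that the following holds whenever $\delta=f_kT$ lies between $A2^{-k}$ and $\delta_0$.
\begin{enumerate}
\item An arc is non-empty with probability at most $C\delta \leq \frac12$.
\item For each block, an arc is complete with probability at least $c\delta$.
\item If $T=At_k$, an arc meets at most $C$ passages. The probability that it is neither empty nor regular is $o(\delta)$, as $k \rightarrow \infty$.
\end{enumerate}
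\end{lemma}

\begin{proof} As $h$ lies between $r$ and $g(r)$, the layer $V_{ik}$ is contained in $\{0 \leq r \leq 2^{-k}\}$. So its volume is $O(2^{-k})$, while the flux through it is $O(f_k)$. This proves~(1), for small $\delta_0$.

Every passage belongs to a crossing of $\boF$ that starts in $\Gamma_k$. An arc meets at most $CT$ crossings of $\boF$. Since the translation is minimal, consecutive returns to $Q$ are a bounded number of its steps apart. So the starting points of two crossings met by the same arc differ by $j\varrho$, with $0<|j| \leq CT$. Call $y \in \Gamma_k$ \emph{returning} if $y+j\varrho \in \Gamma_k$ for such a $j$. For small $\delta_0$, the bound on~(\ref{returns}) shows that the returning points have area $O(\sqrt{\delta}f_k)$.

The points of $\Gamma_k$ along the middle third of the segment of a block have area at least $cf_k$. Their orbits pass through the layers of that block in the right order and at the same level, and through no other plug in $\boF$. They sweep out a volume $O(2^{-k})$ in $\boF$, so their mean crossing time is $O(t_k)$. We choose $A$ so that half of them cross $\boF$ within the time $At_k/2 \leq T/2$. From this half we remove the returning points. For small $\delta_0$, the remaining set still has area at least $cf_k$. The points which reach it within the time $T/2$ have volume at least $c\delta$, and their arcs are complete. This proves~(2).

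Let $T=At_k$. On the part of $V_{ik}$ where $\beta=1$, we have $\dot z=g' \leq C/t_k$. So every passage lasts at least $ct_k$, which bounds their number. As $k$ grows, the points of $\Gamma_k$ whose crossing of $\boF$ is not regular concentrate near the isolated multiple points and the ends of the segments. Their area is therefore $o(f_k)$. Together with the returning points, they form a set $\Gamma_k'$ of area $o(f_k)$. An arc which is neither empty nor regular meets a passage issued from $\Gamma_k'$. The probability of this event is at most $o(f_k)T$ plus the volume swept out by these passages.

We have to show that this volume is $o(2^{-k})$. Where $\beta<1$, the width of $V_{ik}$ in the direction $r$ is at most $\min(2^{-k},f_k/(1-\beta))$. As $2^kf_k \rightarrow 0$, this whole part has volume $o(2^{-k})$, by dominated convergence. Where $\beta=1$, the flux through a slice of constant $z$ has density $2^kf_k\psi(2^kr)$. As $\psi$ is positive almost everywhere, a subset of the slice with flux $o(f_k)$ has area $o(2^{-k})$.
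\end{proof}

\subsection{An Alternating Sum}

Fix $k$ and all $a_{il}$ with $l \neq k$. We let $u=(a_{1k},\ldots,a_{2n,k})$ vary in $\{0,1\}^{2n}$. Let $\Psi_u$ be the map which adds $u_i\,\ell_k(h)\int_{-1}^z \xi$ to the coordinate $\theta$ in the $i$-th plug, and is the identity elsewhere. Since $\ell_k$ has integer values, $\Psi_u$ is a volume-preserving measurable bijection of $G$ which conjugates the flow with parameter $0$ to the flow with parameter $u$. Let $\omega^u$ be the Gauss measure of the arcs of duration $T$ starting at $\Psi_u(p_1),\ldots,\Psi_u(p_m)$, for the flow with parameter $u$. We set
$$\Theta(p,T)=\sum_u (-1)^{u_1+\cdots+u_{2n}}\, \Phi(\omega^u).$$
The times of the passages do not depend on $u$. Let $\lambda_i$ be the signed measure on $\Sigma$ given by $\ell_k(h)\,\xi(z)\,dz$ along the passages with label $i$. It records the additional winding around $O_i$. For $s=(s_1,\ldots,s_{2n}) \in \Sigma^{2n}$, let $D(s)$ be the diagram which joins $s_i$ to $s_j$ whenever $\{i,j\}$ is a chord of $D$.

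\begin{lemma} \label{alternating} Suppose that $T \geq t_k$ and that the arcs meet at most $C$ passages. Then
\begin{equation}\label{theta}
\Theta(p,T)=\int_{\Sigma^{2n}} W(D(s))\, d\lambda_1(s_1) \cdots d\lambda_{2n}(s_{2n})+O(T^{2n-1}).
\end{equation}
\end{lemma}

\begin{proof} The position and the velocity at a given time depend on at most one of the variables $u_i \in \{0,1\}$. Therefore
$$\omega^u=\omega^0+\sum_i u_i\,\omega_i+\sum_{i<j} u_iu_j\,\omega_{ij},$$
with measures of total variation $O(T^2)$, by Lemma~\ref{kernel}. The alternating sum kills every monomial in which one of the $2n$ variables is missing. As $\Phi$ has degree $n$, we get
$$\Theta(p,T)=\sum \langle \omega_{i_1j_1},\ldots,\omega_{i_nj_n} \rangle,$$
where the sum runs over all partitions of $\{1,\ldots,2n\}$ into pairs.

For an interval $I \subset \Sigma$, let $I_i$ be the difference of the two versions $u_i=1$ and $u_i=0$ of the arc $\gamma(I)$. This is a $1$-chain of length $O(T)$ in the $i$-th plug. By adding a bounded number of arcs of $\theta$-circles, we close it to a cycle which is homologous, within the plug, to $\lambda_i(I)+O(1)$ times $O_i$. Now $\omega_{ij}(I \times J)$ is the sum of the Gauss integrals of the pairs $(I_i,J_j)$ and $(I_j,J_i)$. Distinct plugs are at positive distance, so the added arcs change these integrals by $O(T)$. Moreover, $\|\lambda_i\| \leq CN_k \leq CT$. Hence
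$$\omega_{ij}(I \times J)=\lk(O_i,O_j)\bigl(\lambda_i(I)\lambda_j(J)+\lambda_j(I)\lambda_i(J)\bigr)+O(T).$$
By Lemma~\ref{rectangle}, we may replace $\omega_{ij}$ by the restriction of $\lk(O_i,O_j)(\lambda_i \times \lambda_j+\lambda_j \times \lambda_i)$ to $\Delta$, at the cost of an error $O(T^{2n-1})$. Only the partition given by $D$ survives.
\end{proof}

\subsection{Choice of the Parameters}

\begin{proof}[Proof of Theorem~\ref{slow}]
For the vector field $X_a$, write
$$R_a(p,T)=\frac{\Phi(\omega_{p,T})-\alpha_v\sigma^nT^{2n}}{\epsilon(T)\,T^{2n}}.$$
Call $p$ \emph{good} if, for every $j$, the arc of $p_j$ is complete for the block on the $j$-th interval of $D$, or empty if there is no such block. For good $p$, the integral in~(\ref{theta}) equals $W(D)\prod_i \lambda_i(\Sigma)$, and $|\lambda_i(\Sigma)| \geq N_k$ for all $i$.

Let $T_k=\delta_0/f_k$ and $T_k/2 \leq T \leq T_k$. By Lemma~\ref{passages}, the good $p$ have probability at least $c$. By~(\ref{scales}), they satisfy $|\Theta(p,T)| \geq c\,\eta_k^{-1}\epsilon(T)T^{2n}$. The term $\alpha_v\sigma^nT^{2n}$ does not depend on $u$, and the maps $\Psi_u$ preserve the volume. So there is a constant $c_0>0$ such that, whatever the other parameters are, at least one value of $u$ has the following property:
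\begin{equation}\label{propA}
|R_a| \geq k \text{ on a proportion at least } c_0 \text{ of } G^m \times [T_k/2,T_k].
\end{equation}

Next, let $m=1$ and $T=At_k$, so that $\delta=A2^{-k}$. The integral in~(\ref{theta}) is always $O(N_k^{2n})$, and vanishes for an empty arc. For a regular arc, it equals $W(D)\prod_i \lambda_i(\Sigma)$. The product is non-negative, since its $2n$ factors have the same sign or vanish. It is at least $N_k^{2n}$ with probability at least $c\delta$, and the remaining arcs have probability $o(\delta)$. Using~(\ref{scales}) and $2^k\eta_k \rightarrow 0$, we obtain
$$\Bigl|\int \Theta(p,T)\,dp\,\Bigr| \geq c\,2^{-k}N_k^{2n} \geq c\,2^{-k}\eta_k^{-1}\epsilon(T)\,T^{2n}.$$
Thus, whatever the other parameters are, at least one value of $u$ satisfies
\begin{equation}\label{propB}
\Bigl|\int R_a(p,At_k)\,dp\,\Bigr| \geq k.
\end{equation}

We now choose the $a_{ik}$ independently and uniformly at random. We claim that, almost surely, (\ref{propA}) holds for infinitely many $k \in \boK$. Otherwise, there is a set $F$ of parameters, of positive measure, on which it fails for all $k \geq k_0$. Approximating $F$ by a cylinder set, we see that flipping some of the coordinates with second index $k$ moves $F$ by a set whose measure tends to zero with $1/k$. For large $k$, the set $F$ therefore contains all $2^{2n}$ modifications of some parameter. This is a contradiction. The same argument applies to~(\ref{propB}). We fix a parameter $a$ for which~(\ref{propA}) and, if $m=1$, (\ref{propB}) hold infinitely often. This proves the assertions on measure and on the integral.

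By~(\ref{propA}) and Fatou's lemma, the following holds for a set of $p$ of positive measure: for every $M$, the set of times with $|R_a(p,T)| \geq M$ has positive upper density. Moving one point $p_j$ along its orbit by a fixed time changes $\Phi(\omega_{p,T})$ by $O(T^{2n-1})$, by Lemma~\ref{kernel}, and so it changes $R_a$ by $o(1)$. Hence this set of $p$ is invariant under the product action of $\R^m$ on $G^m$. That action is ergodic, so the set has full measure.
\end{proof}

\begin{remark} The times at which $R_a$ is large have positive upper density, whereas the exceptional times of Lemma~\ref{closing} have density zero. Together with~(\ref{propA}), this shows that the first two assertions also hold for straight segments.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{nohigher}]
The first assertion is Theorem~\ref{slow} with $\sigma=0$ and $\epsilon(T)=1/\log T$. Suppose now that $v$ does not depend on the order of the components. If $\alpha_v \neq 0$, take any admissible vector field with $\sigma \neq 0$. By Theorem~\ref{main}, the bound~(\ref{uniform}) and dominated convergence, the integral is asymptotic to $\alpha_v\sigma^nT^{2n}$.

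If $\alpha_v=0$, we repeat the construction with $\ell_k=N_k$ on all three thirds of $E_k$. The helicity may now depend on $a$, but it does not enter $R_a$. Lemmas~\ref{passages} and~\ref{alternating} are unchanged, and the measures $\lambda_i$ are non-negative. Let $T=At_k$ and consider the integral in~(\ref{theta}), which is $O(N_k^{2n})$.
\begin{itemize}
\item[-] If fewer than $m'$ arcs are non-empty, it vanishes, by the minimality of $m'$.
\item[-] Suppose that exactly $m'$ arcs are non-empty and that these are regular. Then either some $\lambda_i$ vanishes, or each of these arcs carries all labels of one block. By symmetry, the integral equals $W(D)\prod_i\lambda_i(\Sigma)$. The product is non-negative. It is at least $N_k^{2n}$ for good $p$, which have probability at least $c\delta^{m'}$.
\item[-] All other cases together have probability $o(\delta^{m'})$, by Lemma~\ref{passages} and the independence of the $p_j$.
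\end{itemize}
Hence $|\int \Theta\,dp| \geq c\,2^{-km'}N_k^{2n}$. As $\eta_k$ decreases faster than any exponential, we obtain~(\ref{propB}) for at least one $u$ and conclude as before.
\end{proof}

\appendix

\section{Two Counterexamples}

\subsection{Straight Segments at All Times}

A segment may be the axis of a very thin helix, and this can happen to the closing segment at arbitrarily large times.

\begin{proposition} \label{segment} There is a smooth non-singular vector field on a solid torus, with an ergodic measure that charges no orbit, which has the following property. For all $p$ in a set of positive measure, there are arbitrarily large $T$ such that the straight segment closes the orbit to a knot with $|v_2(K(p,T))|>T^5$.
\end{proposition}

\begin{proof} Let $\psi$ be a smooth complex function with support in $[1,2]$ and $|\psi|<\frac12$. Embed the solid torus $\{|z| \leq 1\} \times \R/10\Z$ in $\C \times \R$ by $(z,x) \mapsto (z+\psi(x),x)$ for $0 \leq x \leq 3$, and in a fixed way elsewhere. Consider the flow with $\dot x=1$ which rotates $z$ by a total angle $2\pi\varrho$ while $4 \leq x \leq 9$, and the uniform measure on the torus $|z|=\frac12$. Let $U$ be the part of this torus where $0<x<1$.

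Let $\Omega_k$ be the set of pairs $(\varrho,\psi)$ for which there is a time $T>k$ such that, for more than a quarter of all $p \in U$, the straight closing is a knot without cusps with $|v_2|>T^5$. This set is open in the $C^\infty$ topology. It suffices to show that it is dense. Indeed, Baire's theorem then gives a pair with irrational $\varrho$ in all $\Omega_k$, and Fatou's lemma concludes.

Let $\varrho$ be irrational, $T=10q+2$ with $q \in \N$, and $p=(z_0,x_0) \in U$. The orbit arc crosses $\{1 \leq x \leq 2\}$ in the strands $z_j=e^{2\pi i j\varrho}z_0$, $0 \leq j \leq q$. The closing segment has the equation
$$z=z_0+\tfrac12(x-x_0)(z_q-z_0)-\psi(x).$$
If it meets the $j$-th strand at $x$, taking absolute values gives a non-trivial quadratic equation for $x-x_0$, and $z_0$ is then determined. So this happens only for $p$ on countably many curves. For almost all $p$ we get a knot, and it has no cusps since $z_q \neq z_0$.

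Now start with a rational $\varrho_0$ of large denominator $q$ and a function $\psi_0$ vanishing on some interval $[x_1,2]$. Such pairs are dense. Let $N=T^3$. For $0 \leq l \leq 2N$, define $\psi_l$ by modifying $\psi_0$ on $[x_1,2]$: it moves from $0$ to a point $\rho>0$, turns $l$ times around the circle of radius $\rho$, and moves back. Choose $\rho$ so small that all $\psi_l$ are close to $\psi_0$ and $\rho \ll 1/q$. Then choose an irrational $\varrho$ with $q|\varrho-\varrho_0| \ll \rho$.

In the resulting knots $K_l$, the closing segment turns $l$ times around the two strands $z_0$ and $z_q$, and around no other. Undoing one turn takes two crossing changes of the same sign. Hence the second difference of $v_2(K_l)$ in $l$ is a sum of four weights. The segment runs opposite to both strands, so the chords are disjoint when both double points lie on the same strand. They intersect in exactly one of the two other cases. The second difference is therefore $1$, and
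$$v_2(K_{2N})-2v_2(K_N)+v_2(K_0)=N^2=T^6.$$
For one of the functions $\psi_0$, $\psi_N$, $\psi_{2N}$, we thus have $|v_2| \geq T^6/4$ on a third of $U$.
\end{proof}

\subsection{Weaker Moduli of Continuity}

\begin{proposition} \label{modulus} Let $\varpi$ be a modulus of continuity with $\varpi(r)/r \rightarrow \infty$ as $r \rightarrow 0$. There is a vector field with modulus $C\varpi$ and unique orbits which has a uniquely ergodic invariant solenoid, such that $v_2(K(p,T)) \geq T^5$ for all points $p$ of the solenoid and all $T=2^k$, $k \geq 1$. The closings can be chosen with $\chi=0$.
\end{proposition}

\begin{proof} We construct smooth vector fields $X_k$ with a periodic orbit $K_k$, near which there are tubular coordinates $(z,t) \in \C \times \R/2^k\Z$ with $X_k=\partial_t$. We start with the rotation $X_0$ of a round solid torus. To obtain $X_{k+1}$, we add a rotation field $Z_k$ in the variable $z$, with support in the tube $|z|<r_k$. On $|z| \leq r_k/2$, it makes an odd number $q_k$ of half turns during the time $2^k$. Let $K_{k+1}$ be an orbit with $0<|z|<r_k/2$. It has tubular coordinates as required, with meridian discs inside the previous ones.

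The knot $K_{k+1}$ is the $(2,q)$-cable of $K_k$, where $q-q_k$ depends on the framing only. As $v_2(K_{k+1})=4v_2(K_k)+(q^2-1)/8$, we can choose $q_k$ so that $v_2(K_{k+1}) \geq 2^{5(k+1)}$. With a cut-off depending on $|z|/r_k$, we have
$$|Z_k(x)-Z_k(y)| \leq C_k \min(|x-y|,r_k),$$
where $C_k$ does not depend on $r_k$. For small $r_k$, this is at most $2^{-k}\varpi(|x-y|)$.

The limit of the $X_k$ has modulus $C\varpi$ and is smooth outside the intersection of the nested tubes. The tubes are invariant and their meridian discs shrink to points, so orbits are unique. On the intersection, the flow is the suspension of the dyadic odometer. If the radii decrease fast enough, an orbit arc of duration $2^k$ in this solenoid is $C^1$-close to $K_k$, and its ends lie in one tiny meridian disc. The segment joining them closes it to a knot isotopic to $K_k$, and carries no crossing in most projections.
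\end{proof}

\end{document}
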